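# Hankel rank and quasi-polynomial enumeration of permutations avoiding 13542, 14523 or 15423

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the number of permutations of length $n$ avoiding any one of the patterns 13542, 14523 and 15423 can be computed exactly in time $n^{O(\log n)}$. These patterns represent three of the sixteen Wilf classes of length five, and only exponential time bounds were known for them. The result holds for the direct sum of any fixed increasing pattern with 2431, 3412 or 4312. The algorithm encodes the states of a left-to-right scan by words and stores the number of completions of all states at once, as a minimal weighted automaton. We bound the size of this automaton by factoring the influence of a prefix of a state in two ways. The two factorizations involve disjoint periods of the scan, so one of them involves at most half of it.

## 1. Introduction

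A word with distinct entries *contains* a permutation $\tau$ if one of its subsequences is ordered like $\tau$, and *avoids* $\tau$ otherwise. For instance, $2617354$ contains $14523$, in the entries $2,6,7,3,5$. Let $\operatorname{Av}_n(\tau)$ be the set of permutations of length $n$ that avoid $\tau$. Two patterns lie in the same *Wilf class* if these sets have equal sizes for every $n$.

Wilf [15] proposed judging a solution of a counting problem by the time needed to evaluate it. For $|\operatorname{Av}_n(\tau)|$, listing the avoiders takes exponential time, and the problem is to determine the patterns for which one can do substantially better. Polynomial time is possible for monotone patterns, by Gessel [10], and for 1342, by Bóna [4]. Garrabrant and Pak [9] showed that it is impossible for some finite set of patterns unless $\mathsf{EXP}=\oplus\mathsf{EXP}$.

The *direct sum* $\alpha\oplus\tau$ consists of $\alpha$ followed by a copy of $\tau$ on larger values. Put $\iota_d=12\cdots d$. We study the patterns $\iota_d\oplus\tau$ with $\tau\in\{2431,3412,4312\}$. The first members of these three families are
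$$1\oplus2431=13542,\qquad 1\oplus3412=14523,\qquad 1\oplus4312=15423 .$$

The patterns of length five form sixteen Wilf classes. Gessel's work covers the class of 12345. Úlfarsson [13] gave a polynomial-time algorithm for $\iota_d\oplus231$, which covers the class of 12453. For our three classes, Clisby, Conway, Guttmann and Inoue [6] computed the terms up to $n=25$, $26$ and $27$, respectively. They used a general decision-diagram method for which no subexponential bound is known.

Our main result is as follows.

**Theorem 1.1.** *Fix $d\ge1$ and $\tau\in\{2431,3412,4312\}$. There is a deterministic algorithm that computes $|\operatorname{Av}_n(\iota_d\oplus\tau)|$ with $n^{O_d(\log n)}$ bit operations.*

The bound is quasi-polynomial. We do not prove a polynomial bound.

Several ingredients of the proof are known. Permutations are generated through a container, as in the $\mathcal C$-machines of Albert, Homberger, Pantone, Shar and Vatter [1]. The summand $\iota_d$ is handled by the threshold counts of [13]. That paper also factors completion counts through *transfer kernels*, which count the ways of consuming a prefix of a state. Conway and Guttmann [7] used brackets to record pending constraints, for the pattern 1324. The minimization of weighted automata goes back to Schützenberger [12], and recompressing such a representation after every step is standard for matrix product states [14].

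In [13], the part of a state behind the prefix is untouched until the prefix has been consumed. This fails for our patterns. We therefore let a kernel take values in a free algebra, whose words describe what the prefix allows to happen behind it. The new ingredients are a halving lemma that bounds the dimension of the span of these kernels, and two encodings to which the lemma applies.

Section 2 reduces Theorem 1.1 to counting histories of a container. Section 3 proves the halving lemma. Section 4 applies it to 3412 and 4312, and Section 5 to 2431. Section 6 gives the algorithm, and Section 7 lists some consequences.

## 2. Containers and clocks

In this section we replace the summand $\iota_d$ by a graph of polynomial size.

A *container* is a word with distinct letters, considered up to relative order. An *insertion* puts a new smallest letter into one of its gaps, the two ends included. A *deletion* removes the first letter of a nonempty container. An *idle move* does nothing.

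**Definition 2.1 (Clocks and histories).** A *clock of size $N$*, where $N\ge2$, is a directed multigraph with at most $N$ vertices and at most $N$ edges. Each vertex $t$ has a level $|t|\in\{0,\dots,N\}$. Each edge raises the level by one and is labelled by one of the three kinds of move. There is a start vertex of level $0$ and a set of final vertices.

A *history* from a vertex $t$ and a container $C$ is a path from $t$, together with a sequence of moves of the prescribed kinds starting from $C$. It is *legal* if all its containers avoid $\tau$. It is *complete* if it ends at a final vertex with the empty container. We write $Z_\tau$ for the number of complete legal histories from the start vertex and the empty container.

**Proposition 2.2.** *For fixed $d\geq1$, one can construct in time polynomial in $n$ a clock of size $O_d(n^{d+3})$ for which $Z_\tau=|\operatorname{Av}_n(\iota_d\oplus\tau)|$.*

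*Proof.* We use the thresholds and bands of [13, Sections 3 and 4]. Read a permutation $\pi$ from left to right. For $1\le i\le d$, let $b_i$ be the least last entry of an increasing subsequence of length $i$ read so far, or $n+i$ if there is none. Put $b_0=0$. For $0\le i<d$, *band $i$* consists of the unread values between $b_i$ and $b_{i+1}$, and $p_i$ is its size. The container is the subword of unread letters above $b_d$. Then $\pi$ avoids $\iota_d\oplus\tau$ if and only if all these containers avoid $\tau$.

If the next letter exceeds $b_d$, it is the first letter of the container, and reading it is a deletion. Otherwise it lies in some band $i$, with $h$ values of that band below it. It then replaces $b_{i+1}$, and $p_i$ becomes $h$. The $p_i-1-h$ larger values of the band join band $i+1$ if $i<d-1$. If $i=d-1$ they join the container, below all its letters, and we insert them one at a time in decreasing order.

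A vertex of the clock records $(p_0,\dots,p_{d-1})$, the number $e$ of insertions still due, and a level of at most $2n$. If $e>0$, it has one insertion edge. If $e=0$, it has a deletion edge and an idle edge for each pair $(i,h)$. We start with $p_0=n$ and all other entries zero. A vertex is final if $e$ and all $p_i$ are zero.

Every permutation gives a complete history. Conversely, in a complete history the path determines the value read at each idle move and the value of each inserted letter. The chosen gaps then determine the values deleted. This produces a permutation, whose containers are those of the history because letters leave a container in the order in which they stand. The two constructions are inverse. Finally, a container met during a series of insertions is a subword of the one at the end of that series. Hence the history is legal exactly when $\pi$ is an avoider. ∎

Theorem 1.1 therefore follows from the next statement, which is proved in Section 6.

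**Theorem 2.3.** *Let $\tau\in\{2431,3412,4312\}$. Given a clock of size $N$, one can compute $Z_\tau$ with $N^{O(\log N)}$ bit operations.*

From now on we fix a clock of size $N$.

## 3. Transfer kernels and the halving lemma

In this section we isolate the argument common to the three patterns.

A *code* for $\tau$ has an alphabet, some of whose symbols are called *letters*. Its rules specify, for every word, which insertions are legal and which word each move produces. Starting from the empty word, the legal histories must be those of Definition 2.1. The rules also apply to words that do not arise from containers.

In our codes a symbol has one of finitely many types and may carry a nonnegative integer index. The *size* $\|W\|$ of a word is the largest of its number of letters, its number of other symbols, and its indices. A move will raise the size by at most one.

Let $H_t(W)$ be the number of legal histories from $(t,W)$ that end at a final vertex with no letters. Put
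$$f_t(W)=\begin{cases}H_t(W),&\|W\|\le|t|,\\0,&\text{otherwise.}\end{cases}$$
The *Hankel rank* of $f_t$ is the rank over $\mathbb Q$ of the matrix $\big(f_t(AB)\big)_{A,B}$.

To bound this rank we let $A$ evolve by itself. A *prefix process* consists of a set of words, called *prefixes*, and rules for moves of the three kinds on them. Again a move raises the size by at most one. Each move emits a word, possibly empty, over an alphabet of *signals*. The process stops when the prefix is the empty word $\varepsilon$.

The *kernel* $K(A;t,T)$ is the sum of the signal words of all histories of this process that start at $(t,A)$ and stop at the vertex $T$. It lies in the free $\mathbb Q$-algebra $\mathcal A$ on the signals. In particular $K(\varepsilon;t,T)$ is $1$ if $t=T$ and $0$ otherwise. Put
$$V(t,T)=\operatorname{span}\{K(A;t,T):A\text{ a prefix},\ \|A\|\le|t|\}.$$
Certain prefixes, including $\varepsilon$, will be called *tame*. Let $V_0(t,T)$ be the corresponding span over tame prefixes only.

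**Lemma 3.1 (Halving lemma).** *Suppose there are a number $D=N^{O(1)}$ and a subspace $E\subseteq\mathcal A$ of dimension at most $D$ with the following properties.*

* **(K1)** *There are at most $D$ linear maps $\Lambda$ from $\mathcal A$ to functions on nonempty words such that, for every word $A$ with $\|A\|\le|t|$, the function $B\mapsto H_t(AB)$ lies in $\sum_{\Lambda,T}\Lambda(V(t,T))$.*
* **(K2)** *$V(t,T)\subseteq\sum_sE\cdot V_0(s,T)$.*
* **(K3)** *Every tame prefix $A$ with $\|A\|\le|t|$ can be written as $A'R$, with $A'$ a prefix and $R$ in a fixed set of at most $D$ words, in such a way that $K(A;t,T)=\sum_sK_s$ with*
$$K_s=L_{R,s,T}\big(K(A';t,s)\big)\qquad\text{and}\qquad K_s\in E\cdot V(s,T).$$
*Here $L_{R,s,T}$ is a linear map that does not depend on $A'$.*

*The sums run over the vertices $s$ with $|t|\le|s|\le|T|$. Then every $f_t$ has Hankel rank $N^{O(\log N)}$.*

*Proof.* Let $\lambda(m)$ be the largest dimension of $V(t,T)$ with $|T|-|t|\le m$. Then $\lambda(0)=1$.

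Fix $t,s,T$ with $|T|-|t|\le m$, and consider the span of the elements $K_s$ as $A$ ranges over the tame prefixes. By the first description in (K3), its dimension is at most $D\dim V(t,s)$. By the second, it is at most $D\dim V(s,T)$. One of $|s|-|t|$ and $|T|-|s|$ is at most $\lfloor m/2\rfloor$. Summing over $s$ gives
$$\dim V_0(t,T)\le ND\,\lambda(\lfloor m/2\rfloor).$$
By (K2), $\lambda(m)\le(ND)^2\lambda(\lfloor m/2\rfloor)$, and so $\lambda(N)\le(ND)^{2+2\log_2N}$.

By (K1), the matrix $\big(H_t(AB)\big)$ with rows restricted to $\|A\|\le|t|$ has rank at most $1+ND\lambda(N)$. The term $1$ accounts for the column $B=\varepsilon$. For these rows, the condition $\|AB\|\le|t|$ depends on $A$ only through its numbers of letters and of other symbols. Passing to $f_t$ therefore multiplies the bound by at most $(N+1)^2$. ∎

## 4. Locks and the patterns 3412 and 4312

In this section $\tau$ is 3412 or 4312. Thus $\tau$ consists of a pair $\beta$ followed by a smaller increasing pair, where $\beta=12$ for 3412 and $\beta=21$ for 4312.

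### 4.1. The code

Every symbol is a letter. A letter may or may not be a *break*, and it may or may not be *marked*. An unmarked letter carries some number of opening brackets, which is its index. A marked letter carries no opening bracket and at most one closing bracket. Brackets are matched in the usual way. A matched pair is a *lock* on the marked letter, and the letter with the opening bracket is its *source*.

Given a gap, let $z$ be the last marked letter before it, if there is one. Let $S$ be the word between $z$ and the gap, or the whole word before the gap if there is no $z$. The insertion is **legal** if $S$ is empty, or if both of the following hold:

* $z$ is absent or unlocked;
* no letter of $S$ other than its last is a break.

A legal insertion of a letter $m$ has the following effect.

1. The letter $m$ is marked. If $S$ ends with a break, a lock from that break to $m$ is added. If $S$ is empty and $z$ carries a closing bracket, that bracket moves to $m$.
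2. All letters before $m$ become unmarked. Their closing brackets are removed, together with the partners of those brackets.
3. If $\beta=12$, then $m$ is a break and its left neighbour is not. If $\beta=21$, the left neighbour is a break and $m$ is not.

A deletion removes the first letter with its brackets. No move gives a new partner to an existing bracket. In particular, an unmatched bracket never becomes matched and never affects legality.

**Lemma 4.1.** *These rules form a code for $\tau$.*

*Proof.* We show by induction that the word reached by a legal history describes its container as follows.

* A letter is a break if and only if it forms $\beta$ with its successor. The successor of the last letter is taken to be $\infty$.
* The marked letters are the right-to-left minima.
* Let $z<y$ be consecutive marked letters, and let $X$ be the subword of letters before $z$ that exceed $y$. Then $z$ is locked if and only if $X$ is nonempty and its last letter forms $\beta$ with the successor of $z$. That last letter is the source. The last letter of the container is unlocked.

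Inserting at the end creates no $\tau$, and there $S$ is empty. For any other gap, let $y$ be the smallest letter after it, which is the next marked letter. The insertion creates $\tau$ if and only if the letters before the gap that exceed $y$ contain $\beta$. These letters form the word $XS$, where $X$ is empty if $z$ is absent. The word $X$ avoids $\beta$, since otherwise $Xzy$ would contain $\tau$. A word avoids $\beta$ exactly when no two adjacent letters form $\beta$. This gives the stated legality rule.

After the insertion, the right-to-left minima are $m$ and the old ones after it. The letter $m$ is smaller than both its neighbours, which gives rule 3. The lock conditions for marked letters after $m$ are unchanged. For $m$ itself, the role of $X$ is played by $XS$, and the successor of $m$ is the old successor of its left neighbour. This gives rule 1.

A deletion changes a lock condition only if it removes the last letter of $X$. Then $X$ becomes empty, and the lock disappears in the code as well. ∎

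**Example 4.2.** For $\tau=3412$, the container $3142$ has the marked letters $1$ and $2$, and a lock from $3$ to $1$. The lock forbids an insertion between $4$ and $2$, which would give $42513$. Once $3$ is deleted, that insertion is legal.

### 4.2. The prefix process

A *prefix* is a word with at most one unmatched opening bracket, called its *flag*. It is *tame* if it has no marked letter.

A word is *open* if its last marked letter is unlocked and no break follows that letter. A word without marked letters is open if it has no break. All other words are *closed*.

The moves of a prefix are those of the code, which emit nothing, and one further kind of insertion. An *outside insertion* is always allowed, adds no letter, and applies rule 2 to the whole prefix. It emits one of four signals, which records whether the prefix was open just before the move and whether it had a flag.

We say that an insertion *tests* a closing bracket if $z$ carries that bracket and $S$ is nonempty.

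**Lemma 4.3 (Separation).** *Let $A$ be any word and let $B$ be a word with first letter $v$. In a history from $AB$, call the letters before $v$ the left part and the others the right part. The following hold as long as the left part is nonempty.*

(a) *Deletions and insertions before $v$ leave the right part unchanged. Their legality and effect depend only on the left part.*

(b) *An insertion after $v$ changes the right part in a way determined by that part and the gap. On the left part it acts as an outside insertion, except that it may also remove opening brackets that have no partner in the left part.*

(c) *No new lock joins the two parts. The legality of an insertion after $v$ is determined by the right part, the gap, and whether the left part is open, with one exception. If it tests a bracket originally matched with a bracket of $A$, then it also depends on whether that source has been deleted.*

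*Proof.* For a gap before $v$, both $z$ and $S$ lie in the left part, which gives (a). For a gap after $v$, rules 1 and 3 concern only $m$ and its left neighbour, which lie in the right part. This gives (b) and the first claim of (c).

Suppose the gap is after $v$ and $z$ is not in the right part. Then $S$ contains $v$, and the legality conditions on the left part say exactly that it is open. If $z$ is in the right part, the left part matters only through a lock on $z$. ∎

**Lemma 4.4 (A break keeps a prefix closed).** *Let $x$ be a break of a tame prefix. In every history from that prefix, the prefix is closed until $x$ is deleted.*

*Proof.* By rule 3, one of $m$ and its left neighbour is always a break. So, while $x$ is present, the last break $b$ of the prefix is at or after $x$. Let $z$ now denote the last marked letter of the prefix. We claim that one of the following always holds:

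* (i) $z$ is absent or precedes $b$;
* (ii) $z$ has a lock whose source is at or after $x$.

Either one makes the prefix closed. Condition (i) holds initially and after every outside insertion. Deleting a letter before $x$, or inserting before $z$, preserves the claim.

Consider any other insertion, of a letter $m$. Under (ii), legality forces $S$ to be empty, so $m$ inherits the lock. Under (i), either $m$ is placed before $b$ and (i) persists, or $b$ belongs to $S$. In the latter case $b$ must be the last letter of $S$, so $m$ receives a lock with source $b$. ∎

**Proposition 4.5.** *This prefix process satisfies (K1)–(K3).*

*Proof.* Let $\mathsf c_1$ and $\mathsf c_0$ be the signals of a closed prefix with and without a flag. Let $E$ be spanned by the four signals and the words $\mathsf c_1^i\mathsf c_0^j$ with $0\le i,j\le N$.

**(K1).** Suppose $A$ has $k\le N^2$ unmatched opening brackets. Number them $1,\dots,k$ from right to left, and give their partners in $B$ the same numbers. The partners are determined by $k$ and $B$. Let $A_i$ be the prefix obtained by removing all these opening brackets except the $i$th, so that $A_0$ has none of them.

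Consider the complete histories from $AB$. Put a history in class $i\ge1$ if the first numbered bracket tested while the left part is nonempty has number $i$. Put it in class $0$ if there is no such test.

In class $i\geq1$, source $i$ must have been deleted before this test. The sources with larger numbers have then been deleted too. The insertion itself removes the closing brackets with numbers at most $i$. So no lock between the parts survives it. No earlier insertion depends on such a lock.

By Lemma 4.3, a history of class $i$ thus consists of three items:

* a history of the prefix $A_i$, stopping at some vertex $T$;
* a sequence of gaps in the right part, one for each signal;
* a complete history from $T$ and the resulting right part.

The admissible sequences of gaps depend only on $k$, $i$, $B$ and the signal word $w$. Let $\Lambda_{k,i,T}(w)(B)$ count the choices of the last two items. Then
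$$H_t(AB)=\sum_{i=0}^k\sum_T\Lambda_{k,i,T}\big(K(A_i;t,T)\big)(B).$$

**(K2).** Cut a history just after its first outside insertion. One signal has been emitted, and the prefix is tame. Histories without an outside insertion contribute a multiple of $K(\varepsilon;T,T)$.

**(K3).** Let $A$ be tame. Let $R$ be its suffix beginning at its last break $x$, or all of $A$ if it has no break. A tame prefix has no bracket other than its flag, so there are $O(N^2)$ possible words $R$. If $A'=\varepsilon$, only $s=t$ contributes and both claims are immediate.

Otherwise, let $K_s$ be the contribution of the histories in which $x$ first becomes the first letter at the vertex $s$. By Lemma 4.4, the word emitted before $s$ has the form $\mathsf c_1^i\mathsf c_0^j$. Cutting at $s$ gives $K_s\in E\cdot V(s,T)$.

For the other description, apply Lemma 4.3 to $A'R$. No lock joins the two parts. Up to $s$, the left part follows a history of the prefix $A'$. Each outside insertion of that history is one of the following.

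* It is an insertion in the right part, whose legality is determined by that part and the signal of $A'$.
* It is an outside insertion of $A$. This applies rule 2 to the right part and emits $\mathsf c_1$ or $\mathsf c_0$, as determined by $R$ and the signal of $A'$.

At $s$ the whole prefix equals the right part. For a signal word $w$ of $A'$, let $L_{R,s,T}(w)$ be the sum of the signal words of $A$ over all these choices and all continuations from $s$ that stop at $T$. This does not depend on $A'$, and $K_s=L_{R,s,T}(K(A';t,s))$. ∎

## 5. Walls and the pattern 2431

In this section $\tau=2431$. An insertion creates $\tau$ exactly when the letters before the gap contain 132.

### 5.1. The code

The letters are the *plain letter* $\circ$ and the *tops* $\bullet_k$ with $k\ge0$. The other symbols are the *walls* $|_h$ with $h\ge1$. Read $\bullet_k$ as $k$ opening brackets and each wall as a closing bracket. The top matched with a wall, if there is one, is its *owner*.

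The *run* of a top $p$ consists of $p$ and the plain letters between it and the previous top, or the beginning of the word. Let $\ell(p)$ be the number of letters in this run. A wall $|_h$ with owner $p$ is *active* if $p$ is not the first top of the word, or if $\ell(p)>h$. A wall without an owner is inactive.

An inserted letter is plain. It is placed at the very beginning or immediately after a letter, and thus before any walls in its gap. The insertion is **legal** if no active wall precedes that place. It has the following effect.

1. If the left neighbour is plain, it becomes $\bullet_0$.
2. Suppose some top follows the new letter, and let $p$ be the first one. Let $h$ be the number of letters after the new one, up to and including $p$. The index of $p$ is raised by one, and a wall $|_h$ is put immediately after $p$.

In case 2 we say that the insertion is *in the run of $p$*, and call the new letter the *creator* of the wall. A deletion removes the first letter and any walls before it. No move gives an existing wall a new owner. The walls of a top appear from newest to oldest.

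**Lemma 5.1.** *These rules form a code for 2431.*

*Proof.* Consider a legal history from the empty word. The tops are the letters followed by a smaller letter.

Let $x$ be a letter of the container. The larger letters after $x$ are precisely the letters that followed $x$ when it was inserted. Hence $x$ starts a 132 before a given gap if and only if these letters have a descent and their first descent $p,e$ lies before the gap. The wall created by $x$ was put between $p$ and $e$, and no letter is ever placed between that wall and $e$. Call a wall *live* if its creator is present. Then an insertion creates 2431 exactly when a live wall precedes it.

It remains to show, for each top $p$ that owns a wall, that its first live wall is its first active wall, or that it has neither. A letter joins the run of $p$ only by an insertion in that run, and keeps its distance from $p$ while it stays there.

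Suppose $p$ is not the first top. Its newest wall is active. If the creator of this wall had been deleted, then $p$ would have been the first top at that moment. It would have remained so, as there has been no later insertion in its run. So the newest wall is live.

Suppose $p$ is the first top. If its wall $|_h$ is active, the run has an $(h+1)$st letter from the right. That letter created this wall or a newer one, so a live wall lies at or before $|_h$. Conversely, let $|_h$ be the newest live wall of $p$, with creator $x$. Then $x$ is still in the run. Otherwise it was cut off by a later insertion in the run to its right, whose wall would also be live. So $\ell(p)>h$ and the wall is active. ∎

**Example 5.2.** The container $2413$, built without deletions, has the code $\circ\,\bullet_1\circ\,|_1\,\circ$. The wall forbids the last gap, which follows the occurrence $243$ of 132. Deleting the first letter makes the wall inactive.

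To *erase* a wall is to remove it and to lower the index of its owner, if any, by one. A *reduction* erases either an inactive wall, or one of two adjacent walls with the same owner, keeping one with the smaller label.

**Lemma 5.3 (Reductions).** *Apply the same moves to two words that differ by a reduction. The resulting words have their first active walls in the same gap, or both have none. In particular the two words have the same legal histories.*

*Proof.* The owners and the activity of all other walls are unaffected. So it suffices to show that, whenever the erased wall would be active, another active wall lies in the same gap or an earlier one.

Adjacent walls remain adjacent, which settles the second kind of reduction. A wall without an owner is never active again. An inactive wall $|_h$ with owner $p$ stays inactive until the next insertion in the run of $p$. Just before that insertion $\ell(p)\le h$. So the insertion creates an earlier wall with owner $p$ and label at most $h$, and this wall is active whenever $|_h$ is. ∎

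### 5.2. The prefix process

The *tail* of a word consists of its letters after the last top, or of all its letters if it has no top. A word is *blocked* if it has an active wall. It is *tame* if it has no walls and its tail is empty. A *prefix* is a blocked or tame word in which an initial part of the tail may be starred.

A prefix has the moves of the code, with three changes.

* A letter inserted with no top after it is starred. A letter that ceases to be in the tail loses its star.
* In a tame prefix, the insertion after the last letter is replaced by an *outside insertion*, which leaves the prefix unchanged. Let $p$ be the last top of positive index, and let $k$ be that index. The signal is $(k,\ell(p))$ if $p$ is the first top, and $(k,\infty)$ if it is not. If there is no such $p$, the signal is $(0,0)$.
* If a move leaves no active wall, the word is *cleaned*: all walls are erased and the tail is removed. If the tail had $a$ unstarred and $b$ starred letters, the move emits $\mathsf P^a\mathsf F^b$.

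The signals act on a word $B$, in the order of their emission, as follows. The signal $\mathsf P$ prepends a plain letter. The signal $\mathsf F$ performs an insertion at the beginning. The signal $(k,\ell)$ performs one insertion, at any place that is preceded by neither of the following:

* a wall owned within $B$;
* a wall with label less than $\ell$ among the first $k$ walls not owned within $B$.

**Lemma 5.4 (Separation).** *Let $A$ be a prefix without stars and let $B$ be a word. Until the prefix process stops, the legal histories from $AB$ correspond bijectively to the histories of the prefix $A$, together with an allowed place for each signal $(k,\ell)$ as the signals act on $B$. Whenever the prefix is tame, the whole word agrees, up to reductions, with the prefix followed by the word obtained from $B$.*

*Proof.* We argue from one tame moment to the next, starting with the initial moment, and call the word obtained from $B$ the right part. Whether a wall of the prefix is active depends only on the prefix. So the moves in the prefix obey the rules of the code, and the erasures in a cleaning are reductions.

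Suppose the prefix is tame and nonempty. It contains a top, so every wall owned within the right part is active. The first $k$ other walls of the right part are owned by $p$. If $p$ is the first top, no further wall is owned by the prefix. If $p$ is not the first top, all its walls are active, and they precede those of earlier tops. Thus the signal describes exactly the legal insertions after the prefix. These insertions do not change the prefix.

While the prefix is blocked, every legal insertion lies in it. The only effect on the right part comes from insertions of starred letters. If the right part has a first top $q$, each of these creates a wall immediately after $q$. Such walls lie beyond an active wall, so they do not matter until the next cleaning.

These new walls are adjacent and have the same owner. Let $\ell_0$ be the number of letters of the right part up to and including $q$. An insertion with $j$ tail letters to its right creates the label $j+\ell_0$. The least such $j$ is the number $a$ of unstarred tail letters at the cleaning. Also, $b\ge1$ exactly when there has been such an insertion. Now $\mathsf P^a\mathsf F^b$ prepends the tail to the right part and, if $b\geq1$, creates adjacent walls after $q$ with least label $a+\ell_0$. The two results therefore agree up to reductions. If the right part has no top, neither procedure creates a wall. ∎

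**Proposition 5.5.** *This prefix process satisfies (K1)–(K3).*

*Proof.* We first define $E$. Let $k\ge1$, and let $Q$ be a nonempty tame word whose tops all have index zero. Consider the histories of the prefix process from
$$(t_1,\ \circ^{\ell_1-1}\bullet_k\,Q)\qquad\text{to}\qquad(t_2,\ \circ^{\ell_2-1}\bullet_k\,Q)\tag{1}$$
that begin and end with an outside insertion, do not delete the displayed top, and insert no letter into the prefix after it. Neither these histories nor their signals depend on $Q$. Let $X(k,t_1,\ell_1,t_2,\ell_2)$ be the sum of their signal words. Let $E$ be spanned by the elements
$$(k,\infty)^i\;X\;(0,0)^j\;\mathsf P^a\mathsf F^b,\tag{2}$$
where $X$ is $1$ or one of these sums, and all integer parameters are at most $N$. Then $\dim E=N^{O(1)}$.

**(K1).** If the word $A$ is blocked, put $A_1=A$ and $a=0$. Otherwise clean it, obtaining a tame prefix $A_1$ and a word $\mathsf P^a$. Let $\Lambda_{a,T}(w)(B)$ be the sum of $H_T$ over all outcomes of applying $\mathsf P^aw$ to $B$. Lemmas 5.3 and 5.4 give
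$$H_t(AB)=\sum_T\Lambda_{a,T}\big(K(A_1;t,T)\big)(B).$$

**(K2).** A blocked prefix emits nothing before its first cleaning. That cleaning emits $\mathsf P^a\mathsf F^b$ and leaves a tame prefix.

**(K3), first description.** Let $A$ be tame. Let $R$ be the run of its last top $u$, with $R=\varepsilon$ if $A=\varepsilon$. There are $O(N^2)$ such words, and $A'$ is tame. As before, the case $A'=\varepsilon$ is immediate.

Otherwise use Lemma 5.4 to split the evolving prefix into an *inner prefix*, which starts as $A'$, and a right part $M$, which starts as $R$. Let $K_s$ be the contribution of the histories in which the inner prefix becomes empty at $s$.

Since $A'$ has an empty tail, the inner process never emits $\mathsf P$. The first change to $M$ is therefore an insertion in the run of $u$, possibly through a signal $\mathsf F$. It puts a wall after $u$. This wall is active at all moments before $s$, because the inner prefix contains a top. Hence, before $s$, the whole prefix is tame exactly when the inner prefix is tame and $M=R$. In particular, the process of $A$ emits no $\mathsf P$ or $\mathsf F$ before the move that reaches $s$.

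Each outside insertion of the inner process is one of the following.

* It is an insertion in $M$. Its legality depends only on $M$, since all walls of $M$ are owned within $M$.
* If $M=R$, it may be an outside insertion of $A$. Its signal is $(k',\infty)$ if $u$ has index $k'>0$, and equals the inner signal otherwise.

At $s$, the right part and its past moves determine the whole prefix, with its stars, up to reductions. By Lemma 5.3, reductions change neither the subsequent legal moves nor the times of cleaning. They do not change the result of a cleaning either, so they do not affect any signal. Summing over the choices above and over the continuations to $T$ defines a linear map $L_{R,s,T}$, independent of $A'$, with $K_s=L_{R,s,T}(K(A';t,s))$.

**(K3), second description.** We examine the word emitted up to $s$. It consists of signals of outside insertions, possibly followed by one word $\mathsf P^a\mathsf F^b$.

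At every tame moment, the surviving tops of $A$ have their original indices and all new tops have index zero. If $A$ has no top of positive index, all the outside signals are $(0,0)$, so the emitted word lies in $E$.

Otherwise let $p$ be the last top of positive index in $A$, and let $k$ be that index. Once $p$ has been the first top, it is the first top at every later tame moment at which it is present. Indeed, it can cease to be first only through an insertion in its run. The wall created by that insertion blocks the prefix until $p$ is first again. The outside signals therefore come in three groups: first $(k,\infty)$, then signals $(k,\ell)$ with finite $\ell$, and then $(0,0)$. If the middle group is empty, the emitted word lies in $E$.

Suppose the middle group is nonempty. Then $p\ne u$, since $u$ is not the first top before $s$. Consider the period from just before the first signal of this group to just after its last. No letter is inserted into the prefix after $p$ during this period. The first such letter would be inserted in the run of a later top. The resulting wall would stay active until $p$ is deleted, which would prevent the last signal of the group. So the period is a history of the form (1).

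Conversely, we may replace this period by any history of the form (1) with the same five parameters. The prefixes at its two ends are unchanged. The run $R$ is untouched, and the inner prefix contains $p$ throughout, so the vertex $s$ is also unchanged. Fix the parts of the history before and after the period, up to $s$, and sum over these replacements. The result is an element (2), and all its terms lead to the same prefix at $s$. Summing over the continuations to $T$ shows that $K_s\in E\cdot V(s,T)$. ∎

## 6. The algorithm and its complexity

In this section we turn the rank bounds into an algorithm. The kernels themselves are never computed.

A *weighted automaton* with $m$ states over a field and a finite alphabet $\Sigma$ represents the function
$$a_1\cdots a_k\longmapsto \mathbf u\,M(a_1)\cdots M(a_k)\,\mathbf v,$$
where the $M(a)$ are $m\times m$ matrices, $\mathbf u$ is a row vector and $\mathbf v$ is a column vector. We use the following classical result [12, 5, 8]. A proof with this operation count is in [11, Sections 3 and 4].

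**Theorem 6.1 (Minimization).** *Given a weighted automaton with $m$ states, one can compute with $O(|\Sigma|m^3)$ field operations an automaton for the same function whose number of states is the Hankel rank of that function.*

**Lemma 6.2 (One step of the recurrence).** *For either code, suppose that $f$ has an automaton with $m$ states. For each kind of move, one can construct with $(mN)^{O(1)}$ field operations an automaton with $mN^{O(1)}$ states whose value on every word $W$ of size less than $N$ is $\sum f(W')$. The sum runs over the legal moves $W\to W'$ of that kind.*

*Proof.* It suffices to give a left-to-right transducer with $N^{O(1)}$ states whose accepting runs on $W$ correspond bijectively to these moves and output $W'$, a bounded number of symbols at a time. The product of this transducer with the automaton for $f$ is then the required automaton.

Deletions and idle moves are immediate. For an insertion, the transducer guesses the gap.

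In the code of Section 4, a counter of open brackets tells whether $z$ is locked, and the condition on $S$ needs only finite memory. The opening brackets removed by rule 2 are determined by a counter running leftwards from the gap. The transducer guesses the successive values of this counter and checks them, and exactly one guess succeeds.

In the code of Section 5, the transducer records the length of the first run, the number of open brackets of the first top, and the total number of open brackets of the other tops. These determine whether each wall is active. One more counter gives the label of the new wall.

In both cases there are boundedly many counters, each with $O(N^2)$ values. ∎

*Proof of Theorems 2.3 and 1.1.* By Lemma 3.1 and Propositions 4.5 and 5.5, every $f_t$ has Hankel rank at most some $r=N^{O(\log N)}$. The Hankel matrix has integer entries, so its rank modulo any prime is also at most $r$. Only the $O(N)$ symbols with indices at most $N$ are needed.

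A move raises the size by at most one and the level by exactly one. Therefore, for $\|W\|\le|t|$,
$$f_t(W)=[\,t\text{ is final and }W\text{ has no letters}\,]+\sum_{t\to t'}\ \sum_{W\to W'}f_{t'}(W').\tag{3}$$
The inner sum runs over the legal moves of the kind prescribed by the edge $t\to t'$.

Work modulo a prime, and process the vertices in decreasing order of level. Suppose that each successor of $t$ has an automaton with at most $r$ states. Apply Lemma 6.2 to each edge and take the direct sum of the results, together with an automaton for the first term of (3). Then take the product with a counting automaton that checks $\|W\|\le|t|$. This represents $f_t$ with $rN^{O(1)}$ states. Theorem 6.1 reduces the number of states to at most $r$ again.

Thus $(rN)^{O(1)}$ field operations give the value at the start vertex and the empty word. By Lemmas 4.1 and 5.1, this value is the residue of $Z_\tau$.

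A history has at most $N$ steps, each with at most $N$ choices of edge and $N+1$ choices of gap. Hence $Z_\tau\le(N+1)^{2N+1}$. Its residues modulo the first $O(N\log N)$ primes determine it by the Chinese remainder theorem, and these primes have $O(\log N)$ bits. The total cost is $(rN)^{O(1)}=N^{O(\log N)}$ bit operations. This proves Theorem 2.3, and Proposition 2.2 gives Theorem 1.1. ∎

## 7. Consequences and outlook

By [6, Table 1], the Wilf classes of 13542, 14523 and 15423 have eight, four and eight members. They are listed there under 53124, 32541 and 34215. Theorem 1.1 applies to all twenty patterns. Backelin, West and Xin [2] proved that $\iota_d\oplus\tau$ and $(d\cdots21)\oplus\tau$ are Wilf-equivalent, so the theorem also holds with a decreasing first summand.

If the clock is a single path, its complete legal histories are the $\tau$-avoiding full rook placements on one Ferrers board. Here the rows of the board are right-justified and get weakly longer towards the top. Up to a rotation, this is the setting of Bloom and Elizalde [3], who treat patterns of length three. Theorem 2.3 counts the placements avoiding 2431, 3412 or 4312 on any given board in quasi-polynomial time.

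The algorithm has not been implemented, and we claim no new terms of the three sequences. It does not need to know a rank bound in advance, since its running time is polynomial in $N$ and in the largest Hankel rank that actually occurs. A polynomial bound on these ranks for the clocks of Proposition 2.2 would therefore make the same algorithm polynomial. We leave open whether such a bound holds.
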